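\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=*,itemsep=3pt}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\HH}{\mathbb H}
\newcommand{\Tg}{\mathcal T_g}
\newcommand{\Mg}{\mathcal M_g}
\newcommand{\cN}{\mathcal N}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cL}{\mathcal L}
\newcommand{\cC}{\mathcal C}
\newcommand{\NL}{\operatorname{NL}}
\newcommand{\SL}{\operatorname{SL}}
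\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\hol}{\operatorname{hol}}
\newcommand{\Fil}{\operatorname{Fil}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\title[Zariski closures of non-abelian NL loci]{Zariski closures of non-abelian Noether--Lefschetz loci of rank-two real local systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\rho:\pi_1(\Sigma_g)\to\SL_2(\R)$ be non-unitary, and let $U$ be a positive-dimensional component of its non-abelian Noether--Lefschetz locus in Teichm\"uller space. Hu and Zuo proved that the image of $U$ in $\Mg$ is algebraic exactly when $\rho$ has discrete image. We determine the Zariski closure in the remaining case: it is the whole of $\Mg$. More generally, for representations into $\PSL_2(\R)$ of any nonzero Euler number, every component is either algebraic or Zariski dense. The proof combines o-minimality with a Liouville theorem along the isomonodromic foliation of the space of branched hyperbolic surfaces.
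\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Fix a closed oriented surface $\Sigma_g$ of genus $g\ge2$, and let
\[
 p:\Tg\longrightarrow\Mg
\]
be the projection from Teichm\"uller space to the moduli space of curves. Consider a representation
\[
 \rho:\pi_1(\Sigma_g)\longrightarrow\PSL_2(\R)
\]
which is non-unitary, meaning that it fixes no point of the upper half-plane $\HH$. Its \textbf{non-abelian Noether--Lefschetz locus} is
\[
 \NL(\rho):=\bigl\{[X,\phi]\in\Tg:\text{ there is a $\rho$-equivariant holomorphic map }\widetilde X\to\HH\bigr\}.
\]
If $\rho$ lifts to $\SL_2(\R)$, these are the marked curves on which the rank-two local system underlies a polarized real variation of Hodge structure ($\R$PVHS) of weight one, the sign of the polarization being fixed. When nonempty, $\NL(\rho)$ is a closed complex submanifold of dimension $b=2g-2-e$, where $e>0$ is the absolute value of the Euler number of $\rho$. The representation lifts to $\SL_2(\R)$ exactly when $b$ is even.

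\medskip

Simpson \cite[\S12]{Simpson97} defined such loci in every rank. In analogy with the theorem of Cattani--Deligne--Kaplan \cite{CDK}, he conjectured that they are algebraic when the local system is integral; see Engel--Tayou \cite{EngelTayou} for the $\Q$-anisotropic case. Baldi and Lam \cite{BaldiLam} showed that classical Hodge loci can be transcendental without integrality. For $\rho$ lifting to $\SL_2(\R)$ and a positive-dimensional component $U\subset\NL(\rho)$, Hu and Zuo \cite[Theorem~1.1]{HuZuo} proved that $p(U)$ is a closed algebraic subvariety if and only if $\rho$ has discrete image, and that $U$ is then a Hurwitz component with fixed orbifold target.

The same loci are the isomonodromic leaves of branched hyperbolic structures \cite{Tan,CDF14,FaracoMaret}. They are nonempty, after a reflection of $\HH$ if necessary, for every representation with $e=2g-3$ by Deroin--Tholozan \cite{DeroinTholozan}, and for almost every representation with $e\ne0$ by Lin \cite{Lin}.

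\medskip

For a non-discrete representation, the theorem of Hu and Zuo says that $p(U)$ differs from its Zariski closure. Our main result identifies that closure, and it does not require a lift to $\SL_2(\R)$.

\begin{theorem}\label{thm:main}
Let $g\ge2$, let $\rho:\pi_1(\Sigma_g)\to\PSL_2(\R)$ be non-unitary, and let $U$ be a connected component of $\NL(\rho)$ of dimension $b\ge1$. Then $p(U)$ is either a closed algebraic subvariety of dimension $b$ or a Zariski dense subset of $\Mg$.

If $b\ge2$, and in particular if $\rho$ lifts to $\SL_2(\R)$, the following are equivalent:
\begin{enumerate}
\item $p(U)$ is contained in a proper closed algebraic subvariety of $\Mg$;
\item $p(U)$ is a closed algebraic subvariety of $\Mg$;
\item $\rho$ has discrete image.
\end{enumerate}
They are also equivalent if $b=1$ and some $\tr^2\rho(\gamma)$ is not an algebraic integer.
\end{theorem}

Thus, in the setting of \cite{HuZuo}, a single algebraic relation satisfied by the curves in $U$ forces $U$ to be a Hurwitz component. Applied to the slit construction of \cite[\S5]{HuZuo}, the theorem shows that Simpson's conjecture fails as badly as possible for rational coefficients.

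\begin{proposition}\label{prop:example}
Let $g\ge3$ and let $b$ be even with $2\le b\le 2g-4$. There is a representation $\pi_1(\Sigma_g)\to\SL_2(\Q)$ whose Noether--Lefschetz locus is nonempty of dimension $b$, and each of whose components $U$ has the following properties:
\begin{enumerate}
\item $p(U)$ is Zariski dense in $\Mg$;
\item a very general curve in $U$ has field of moduli of transcendence degree $3g-3$.
\end{enumerate}
For $b=2$ one can take the representation $\rho_{\mathrm{nd}}$ of \cite[Proposition~1.2]{HuZuo}.
\end{proposition}

\begin{remark}
Two questions are left open.
\begin{enumerate}
\item The behaviour of isoperiodic leaves of abelian differentials \cite{CDF23} suggests that, for $b\ge2$ and $\rho$ non-discrete, $p(U)$ is dense in the Euclidean topology. We prove only Zariski density.
\item For $b=1$ and integral traces we prove the dichotomy, but we do not decide which alternative holds for a non-discrete $\rho$.
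\end{enumerate}
\end{remark}

To prove the theorem, we suppose that $p(U)$ lies in a proper subvariety and consider all the real isomonodromic leaves lying in it. Section~\ref{sec:local} shows that, when $\rho$ is non-discrete, the transverse volume of such a family of leaves is a nonconstant log-plurisubharmonic function along $U$, unless the family is transversally zero-dimensional. Section~\ref{sec:definable} shows that holonomy is definable in $\R_{\mathrm{an,exp}}$, and that a definable family of leaves has finite total volume, which forces this function to be constant. Section~\ref{sec:main-proof} concludes that the leaf is definable, hence algebraic, and then deduces discreteness. Section~\ref{sec:examples} contains the examples.

Several ingredients have well-known antecedents. The o-minimal approach to algebraicity of Hodge loci is due to Bakker--Klingler--Tsimerman \cite{BKT}, and definability for a fixed flat connection is studied in \cite{BakkerMullane,EsnaultKerz}. Subharmonicity of Hodge norms along leaves is used by Filip \cite{Filip} in Teichm\"uller dynamics, and our cutoff argument is Yau's \cite{Yau}. Weil--Petersson bounds related to \eqref{eq:WP} appear in \cite{CTW,Wan}. The last step, from algebraicity to discreteness, follows Hu and Zuo in using the Corlette--Simpson alternative.

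\section{Local geometry along the isomonodromic leaves}\label{sec:local}

Write $\Gamma:=\rho(\pi_1(\Sigma_g))$. Let $[X,\phi]\in\NL(\rho)$, with equivariant holomorphic map $F:\widetilde X\to\HH$, which is nonconstant. Let $\cN$ be the descent of $F^*T_\HH$ to $X$, and let $D$ be the divisor of $dF$, so that $\cN\simeq T_X(D)$. The Poincar\'e metric pulls back to a branched hyperbolic metric $g_D$ on $X$ of area $2\pi e$, where
\[
 e=-\deg\cN>0,\qquad b=\deg D=2g-2-e.
\]
As $e\ne0$, the group $\Gamma$ is nonelementary. It is therefore Zariski dense in $\PSL_2(\C)$, and it is either discrete or dense in $\PSL_2(\R)$.

The map $F$ is unique, even among equivariant holomorphic maps to either half-plane. Indeed, if $F'$ is another such map, with line bundle $\cN'$, then
\begin{equation}\label{eq:unique}
 (F-F')^2\in H^0(X,\cN\otimes\cN')=0 .
\end{equation}

\subsection{The foliation}
Let $\mathcal T_{g,b}$ be the Teichm\"uller space of curves with $b$ distinct marked points, where $0<b<2g-2$. Each $(X,x_1,\dots,x_b)\in\mathcal T_{g,b}$ carries a unique conformal hyperbolic metric with angle $4\pi$ at each $x_i$ and no other singularity \cite{McOwen,Troyanov}. Its holonomy defines a map
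\[
 \hol:\mathcal T_{g,b}\longrightarrow\mathfrak X
\]
to the manifold of conjugacy classes of nonelementary representations in $\PSL_2(\R)$. After choosing representatives of the classes and lifts of the $x_i$ locally, we also have the \textbf{branch values} $z_i:=F(x_i)\in\HH$. We recall the following known facts.

\begin{lemma}\label{lem:local}
\leavevmode
\begin{enumerate}
\item $\NL(\rho)$ is a closed complex submanifold of $\Tg$ of dimension $b$. The divisor $D$ is reduced on a dense open subset, on which $z_1,\dots,z_b$ are local holomorphic coordinates.
\item The map $(z_1,\dots,z_b,\hol)$ is a local diffeomorphism from $\mathcal T_{g,b}$ to $\HH^b\times\mathfrak X$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) is essentially \cite[Lemma~2.1]{HuZuo}, and no lift is needed. At a point of multiplicity $k$ in $D$, replace the local model $z+w^{k+1}$ of $F$ by $z+w^{k+1}+c_{k-1}w^{k-1}+\dots+c_0$. This gives $b$-dimensional holomorphic charts on the space of marked branched structures with holonomy $\rho$; see \cite{Tan} and \cite[Appendix]{CDF14}. The map from this space to $\Tg$ is injective by \eqref{eq:unique}. Its differential is the connecting map $H^0(\cN|_D)\to H^1(T_X)$, which is injective as $H^0(\cN)=0$. It is proper: along a convergent sequence in $\Tg$ the maps $F$ form a normal family, and no limit is constant because $\Gamma$ is nonelementary.

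For (ii), the metric depends smoothly on the pointed curve by the implicit function theorem. Deforming the holonomy by the Ehresmann--Thurston principle and moving the branch points as above gives a smooth local right inverse. Both sides have real dimension $6g-6+2b$.
\end{proof}

The fibers of $\hol$ thus form a smooth foliation with complex leaves, invariant under the mapping class group. A \textbf{plaque} is a piece $P$ of a leaf which is identified with a small polydisk by $z=(z_1,\dots,z_b)$. For the rest of this section we fix a plaque $P$ with holonomy $\rho$, and shrink it when convenient.

\subsection{Quadratic differentials and the adjoint cohomology}
Near $x_i$ write $F=z_i+w_i^2$. We expand a meromorphic quadratic differential on $X$ as
\[
 Q=\varphi\,dF^2,\qquad \varphi=\sum_n a^i_n(Q)\,w_i^n .
\]
For $k=1,3,5$, let $\cQ_k$ be the space of those $Q$ which are holomorphic outside $D$ and satisfy $a_n^i(Q)=0$ whenever $n<-k$ or $n$ is negative and even. Then $\cQ_1=H^0(K_X^2(-D))$. Since $H^1(K_X^2(-D))=H^0(\cN)^*=0$, the coefficients $a^i_{-3},a^i_{-5}$ can be prescribed freely, and
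\[
 \dim\cQ_1=3g-3-b,\qquad \dim\cQ_5=3g-3+b.
\]

Let $H:=H^1(\Sigma_g,\mathfrak{sl}_2(\C)_{\operatorname{Ad}\rho})=T_{[\rho]}\mathfrak X\otimes\C$. It has dimension $6g-6$, and the cup product defines a symplectic form $\Omega$ on it. The symbol $\perp$ refers to $\Omega$. View $\mathfrak{sl}_2(\C)$ as the quadratic vector fields in a variable $v$, and put $\mathsf s:=(v-F)^2\partial_v$. The Eichler form
\[
 \eta_Q:=\varphi\,\mathsf s\,dF
\]
is a meromorphic one-form on $X$ with values in the adjoint local system. Its residues involve only $a^i_{-2},a^i_{-4},a^i_{-6}$. Hence each $Q\in\cQ_5$ has a class $[Q]\in H$. Set $E:=[\cQ_1]$, and for $c\in H$ put
\[
 \lambda_c:=\Omega(c,\cdot)|_E\in E^*.
\]

\begin{lemma}\label{lem:hodge}
\leavevmode
\begin{enumerate}
\item A suitable multiple $h(c,c')$ of $\Omega(c,\overline{c'})$ is a Hermitian form on $H$ such that $h([Q],[Q])=\int_X|Q|^2/g_D$ for $Q\in\cQ_1$. It is negative definite on the $h$-orthogonal complement of $E$ in $[\cQ_3]$.
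\item The map $Q\mapsto[Q]$ is an isomorphism $\cQ_5\to E^\perp$. Up to a nonzero constant,
\begin{equation}\label{eq:pairing}
 \Omega([Q],[Q'])=\sum_i\bigl(a^i_{-5}(Q)\,a^i_{-3}(Q')-a^i_{-3}(Q)\,a^i_{-5}(Q')\bigr).
\end{equation}
\item Suppose that a real tangent vector of $\mathcal T_{g,b}$ has image $c$ under $d\hol$ and image $\mu\in H^1(T_X)$ in the tangent space of $\Tg$. Then, up to a nonzero constant, $\lambda_c([Q])=\int_XQ\mu$ for $Q\in\cQ_1$. In particular $\cQ_1$ is the conormal space of $\NL(\rho)$, and for a universal constant $C$,
\begin{equation}\label{eq:WP}
 \|\lambda_c\|\le C\|\mu\|_{\mathrm{WP}} .
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The adjoint local system is a PVHS of weight two whose $\Fil^2$ is spanned by $\mathsf s$. By Deligne's theorem \cite[\S2]{Zucker}, $H$ is a Hodge structure of weight three polarized by $\pm\Omega$. Here $\Fil^kH$ consists of the classes of closed forms with $(1,0)$-part in $\Fil^{k-1}$ and $(0,1)$-part in $\Fil^k$. Thus $E=H^{3,0}$. The formula for $h$ holds because the Killing pairing of $\mathsf s$ with $\bar{\mathsf s}$ is a multiple of $(\im F)^2$.

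If $Q\in\cQ_3$ and $\chi_i$ is a bump function at $x_i$, then
\[
 \eta_Q+2\sum_i a^i_{-3}(Q)\,d\bigl(\chi_iw_i^{-1}\mathsf s\bigr)
\]
is smooth, since $d\mathsf s$ is divisible by $w_i$. This representative shows that $[Q]\in\Fil^2H$. By the Hodge--Riemann relations, $h$ is negative definite on $H^{2,1}$.

(ii) The cup product of two forms of the second kind is computed by pairing a local primitive of one with the other and summing residues. Up to a constant this gives $\sum_i\operatorname{Res}_{x_i}(\Phi\,\varphi'\,dF)$, where $Q'=\varphi'dF^2$ and $d^3\Phi/dF^3=\varphi$. For $\varphi=w^n$ we may take
\[
 \Phi=\frac{8w^{n+6}}{(n+2)(n+4)(n+6)},
\]
and \eqref{eq:pairing} follows. Consequently $[\cQ_5]\subset E^\perp$. If $[Q]=0$, then $Q\in\cQ_1$ by \eqref{eq:pairing}, and $Q=0$ by (i). Finally $\dim E^\perp=\dim\cQ_5$.

(iii) The first variation $\dot F$ is a smooth section of $F^*T_\HH$ on $\widetilde X$. Up to signs, its coboundary is the cocycle $c$ evaluated along $F$, and $\bar\partial\dot F=dF(\mu)$. So the image of $c$ in $H^1(X,\cN)$ is $\pm dF(\mu)$. Pairing with $\mathsf s$ is a multiple of evaluation along $F$. Hence $\lambda_c([Q])$ is a multiple of the Serre pairing of $dF(\mu)$ with $Q/dF$, which is $\int_XQ\mu$.

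Vectors tangent to the leaf have $c=0$, so $\cQ_1$ is conormal to $\NL(\rho)$, and the dimensions agree. By the Schwarz--Pick lemma, $g_D$ is bounded above by the smooth hyperbolic metric of $X$. Thus $h([Q],[Q])\ge\|Q\|_{\mathrm{WP}}^2$, and \eqref{eq:WP} follows by duality.
\end{proof}

From now on we identify $Q\in\cQ_5$ with $[Q]$. As $z$ varies in $P$, the space $H$ and the forms $\Omega$ and $h$ stay fixed, while $E\subset E^\perp$ vary as holomorphic subbundles. On the family of curves over $P$, let $\partial_i$ be the meromorphic vector field which lifts $\partial/\partial z_i$ and annihilates $F$. In the coordinates $(z,w_j)$ near $x_j$,
\begin{equation}\label{eq:vector-field}
 \partial_i=\frac{\partial}{\partial z_i}-\frac{\delta_{ij}}{2w_j}\frac{\partial}{\partial w_j}.
\end{equation}
Deck transformations multiply $\varphi$ by functions of $F$. Hence $\partial_iQ:=(\partial_i\varphi)\,dF^2$ is well defined for any meromorphic family $Q$, and
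\begin{equation}\label{eq:shift}
 a^j_{n-2}(\partial_iQ)=\frac{\partial a^j_{n-2}(Q)}{\partial z_i}-\delta_{ij}\,\frac n2\,a^j_n(Q).
\end{equation}
In particular $\partial_i$ maps sections of $\cQ_1$ to $\cQ_3$, and sections of $\cQ_3$ to $\cQ_5$. Differentiating the periods of $\eta_Q$ shows that on these sections $\partial_i$ is the ordinary derivative of $H$-valued functions.

\subsection{A criterion for discreteness}

\begin{proposition}\label{prop:criterion}
Let $\mathcal A\neq0$ be a finitely generated $\mathcal O(P)$-module of meromorphic families of quadratic differentials over $P$. If $\partial_i\mathcal A\subset\mathcal A$ for one index $i$, then $\Gamma$ is discrete.
\end{proposition}

\begin{proof}
After shrinking $P$, the generators have Laurent expansions at $x_i$ with holomorphic coefficients. Suppose that $a^i_n$ does not vanish identically on $\mathcal A$ for some odd $n$, and take the least such $n$. Then \eqref{eq:shift} shows that $a^i_{n-2}$ does not vanish on $\mathcal A$ either, a contradiction. So every element of $\mathcal A$ is invariant under the local involution $\iota:w_i\mapsto-w_i$.

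Let $\Lambda$ be the commensurator of $\Gamma$ in $\PSL_2(\C)$. It is countable, since an element of $\Lambda$ is determined by the isomorphism it induces between two finite-index subgroups of $\Gamma$. We may therefore choose $z\in P$ such that
\begin{equation}\label{eq:generic}
 z_1,\dots,z_b\text{ lie in distinct $\Lambda$-orbits and have trivial stabilizers in $\Lambda$,}
\end{equation}
and such that some element of $\mathcal A$ restricts to a nonzero meromorphic differential $Q$ on the corresponding curve $X$.

Write locally $Q=d\zeta^2$, and let $\{\cdot,\cdot\}$ denote the Schwarzian derivative. Then
\[
 u_1:=\{F,\zeta\},\qquad u_2:=(du_1)^2/Q
\]
are meromorphic functions on $X$, invariant under $\iota$. If $u_1$ were constant, $F$ would be a M\"obius function of $\zeta$ or of an exponential of $\zeta$, and $\Gamma$ would be solvable. Hence $\C(u_1,u_2)$ is the function field of a smooth projective curve $B$. The map $f:X\to B$ satisfies $f\circ\iota=f$, so it has degree $d\ge2$.

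The chain rule gives $\{F,u_1\}=u_1/u_2+\{\zeta,u_1\}$. This lies in $\C(B)$, because $(d\zeta/du_1)^2=1/u_2$. Thus $F$ is also the developing map of a projective structure on a Zariski-open subset of $B$. Its holonomy group $\Gamma_B$ contains $\Gamma$ with finite index. So $\Gamma_B\subset\Lambda$, and $\Gamma_B$ preserves the limit set of $\Gamma$, hence the real circle. As $F$ takes values in $\HH$, we get $\Gamma_B\subset\PSL_2(\R)$. Therefore $g_D$ descends to a hyperbolic cone metric on $B$.

Let $y\in B$. If $f^{-1}(y)$ contains a point outside $D$, of local degree $k$, the angle at $y$ is $2\pi/k$. Otherwise, since the points of $f^{-1}(y)$ have $\Gamma_B$-equivalent images under $F$, condition \eqref{eq:generic} shows that $f^{-1}(y)$ is a single point $x_j$. The angle at $y$ is then $4\pi/d$. The rotation by this angle about $z_j$ belongs to $\Lambda$, so $d=2$ by \eqref{eq:generic}. In all cases the angle is $2\pi$ divided by an integer. Thus $B$ is a compact hyperbolic orbifold, and its holonomy group $\Gamma_B\supset\Gamma$ is discrete.
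\end{proof}

\begin{lemma}[Transversality]\label{lem:transverse}
Suppose that $\Gamma$ is not discrete. Let $W\subset H$ be a complex subspace such that $W^\perp\cap E_z\ne0$ for all $z\in P$. Then $W\cap E_z^\perp=0$ for general $z\in P$.
\end{lemma}

\begin{proof}
Shrink $P$ so that $A:=W^\perp\cap E$ and $A':=W\cap E^\perp$ are trivial holomorphic subbundles. Fix $i$. If $a^i_{-1}$ vanished on $A$, then \eqref{eq:shift} would give $\partial_iA\subset W^\perp\cap E=A$, contrary to Proposition~\ref{prop:criterion}. So $A$ has a section $Q$ with $a:=a^i_{-1}(Q)\not\equiv0$.

The sections $\partial_iQ$ and $\partial_i^2Q$ lie in $W^\perp$. Their coefficients $(a^j_{-3},a^j_{-5})$ vanish for $j\ne i$. For $j=i$ they are $(a/2,0)$ and $(*,3a/4)$ respectively. Pairing with these two sections and using \eqref{eq:pairing}, we find that $a^i_{-5}$ and $a^i_{-3}$ vanish on $A'$.

This holds for every $i$, so $A'\subset E$. Then $\partial_1A'\subset W\cap\cQ_3\subset A'$, and Proposition~\ref{prop:criterion} gives $A'=0$.
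\end{proof}

\begin{lemma}[Curvature]\label{lem:curvature}
Let $m\ge1$ and $c_1,\dots,c_m\in H$, and consider the function
\[
 f:=\|\lambda_{c_1}\wedge\dots\wedge\lambda_{c_m}\|
\]
on $P$. Then $\log(f^2+\varepsilon)$ is plurisubharmonic for every $\varepsilon>0$. If $f$ is a nonzero constant, then $\Gamma$ is discrete.
\end{lemma}

\begin{proof}
For a holomorphic section $Q$ of $E$ and a constant vector $v$ of type $(1,0)$, decompose $\partial_vQ=\nabla_vQ+\theta_vQ$ into a part in $E$ and a part $h$-orthogonal to $E$. Then $\nabla$ is the Chern connection of $E$. Since $h$ is constant, the curvature $\Theta$ of $\nabla$ satisfies
\[
 h(\Theta_{v\bar v}Q,Q)=-h(\theta_vQ,\theta_vQ)=:\|\theta_vQ\|^2 .
\]
As $\theta_vQ\in\cQ_3$, Lemma~\ref{lem:hodge}(i) shows that this is positive unless $\theta_vQ=0$.

The section $\sigma:=\lambda_{c_1}\wedge\dots\wedge\lambda_{c_m}$ of $\bigwedge^mE^*$ is holomorphic. Where $\sigma\ne0$, let $A\subset E$ be the $h$-orthogonal complement of $\bigcap_j\ker\lambda_{c_j}$, with orthonormal basis $Q_1,\dots,Q_m$. Then
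\[
 \partial_v\partial_{\bar v}f^2=\|\nabla_v\sigma\|^2+f^2\sum_j\|\theta_vQ_j\|^2 .
\]
Together with $|\partial_vf^2|\le f\|\nabla_v\sigma\|$, this proves the first assertion.

If $f$ is a nonzero constant, then $\sigma$ is parallel and $\theta$ vanishes on $A$. Thus $A$ is preserved by $\nabla$, so it is a holomorphic subbundle, and $\partial_iA\subset A$. Proposition~\ref{prop:criterion} applies.
\end{proof}

\section{Definability and finite volume}\label{sec:definable}

Let $\Mg[3]$ be the moduli space of curves with level-three structure. Let $M$ be the smooth variety of such curves with $b$ distinct marked points, and let $\pi:M\to\Mg[3]$ be the projection. The foliation of Section~\ref{sec:local} descends to $M$. A subset of $M$ is \textbf{saturated} if it is a union of leaves.

Choose a smooth projective compactification $\overline M$ with simple normal crossing boundary, over which the universal curve extends to a stable pointed curve (resolve the compactification of \cite[2.24]{deJong}). Near $o\in\overline M$ take coordinates $u_1,\dots,u_n$ in which the boundary is $u_1\cdots u_k=0$. A \textbf{sector} at $o$ is the part of a small polydisk on which each of $u_1,\dots,u_k$ is nonzero with argument in a given open interval of length less than $2\pi$. Sectors are simply connected, so the curves over a sector can be marked consistently. However small we choose the polydisks, finitely many sectors cover $M$.

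\emph{Definable} means definable in the o-minimal structure $\R_{\mathrm{an,exp}}$. We use the following standard facts; see \cite{DM}. Connected components of definable sets are definable. The points at which a nonempty definable set $Z$ fails to be a $C^1$ submanifold of dimension $\dim Z$ form a definable set of smaller dimension. A bounded definable set of dimension $d$ has finite $d$-dimensional volume, by uniform finiteness and the Crofton formula.

\begin{proposition}[Definability of holonomy]\label{prop:definable}
On every sufficiently small sector at $o\in\overline M$, the relation $\hol(u)=\hol(u')$ is definable.
\end{proposition}

\begin{proof}
Write $(X_u,D)$ for the stable pointed curve over $u$, and $\omega$ for its dualizing sheaf. Near each node of $X_o$ the family has an equation $\xi\eta=\tau(u)$, where $\tau$ is a monomial in $u_1,\dots,u_k$.

Consider the projective connections on $X_u$ with logarithmic singularities. By this we mean that their coefficient with respect to $\log\xi$ near a node, or $\log w$ near a marked point $w=0$, is a holomorphic function. They form a torsor under $\omega(D)^{\otimes2}$, and $H^1(X_u,\omega(D)^{\otimes2})=0$ by stability. Over a small polydisk they are therefore parametrized as
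\[
 S(u,s)=S_0(u)+\sum_js_jQ_j(u),\qquad s\in\C^{3g-3+2b},
\]
where $S_0$ is a holomorphic family of connections and the $Q_j$ are a holomorphic frame of the spaces $H^0(X_u,\omega(D)^{\otimes2})$. For $u\in M$, the Schwarzian of the developing map of $g_D$ is $S(u,s(u))$ for a continuous function $s(u)$.

\medskip
\noindent\textbf{Step 1: The function $s(u)$ is bounded near $o$.}
Choose a relative section $\alpha$ of $\omega(D)^{\otimes3}$ which vanishes identically on no component of $X_o$. In each component choose a disk, away from the special points, which extends to the nearby fibers with a coordinate $w$ such that $\alpha=dw^3$. A section of $\omega(D)^{\otimes2}$ on $X_o$ is determined by its restriction to these disks. So it suffices to bound $\{F,w\}$ on smaller disks, uniformly in $u$.

Write $g_D=e^{2\psi}|\alpha|^{2/3}$ on $X_u$. The measure $\Delta\psi$ is the area measure of $g_D$ plus point masses on $D$ and on the zeros of $\alpha$. Its total variation is bounded by a constant $C$ depending only on $g$ and $b$. Integrating it against the truncation of $\psi$ to an interval $[a,a']$ gives
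\begin{equation}\label{eq:level}
 \int_{\{a<\psi<a'\}}|d\psi|^2\le C(a'-a).
\end{equation}
On a slightly smaller disk, $\Delta\psi=e^{2\psi}$ is uniformly bounded by Schwarz--Pick. There $\psi=\psi_0+\re\Psi$, where $\Psi$ is holomorphic and the logarithmic potential $\psi_0$ is uniformly bounded in $C^1$. By \eqref{eq:level}, the image of $\Psi$ has uniformly bounded area in every vertical strip of width one. It therefore contains no large disk, and Bloch's theorem bounds $\Psi'$ on a smaller disk. Thus $d\psi$ is uniformly bounded there.

Finally, $\{F,w\}=2(\psi_{ww}-\psi_w^2)$ is holomorphic. Averaging it against a radial bump function and integrating the first term by parts gives the required bound.

\medskip
\noindent\textbf{Step 2: A normal form at the nodes.}
Fix a limit point $s^0$ of $s(u)$ as $u\to o$, and fix a node. The linear system associated with $S(u,s)$ has the form
\[
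 \delta Y=A(\xi,\eta,u,s)\,Y,\qquad \delta:=\xi\partial_\xi-\eta\partial_\eta ,
\]
where $A$ is a traceless $2\times2$ matrix, holomorphic near $(0,0,o,s^0)$. Let $A_0$ be its value at that point, let $R$ be the semisimple part of $A_0$, and put $a:=A-A_0$.

Let $\mathcal B$ be the Banach algebra of matrix series $\sum B_{jl}\xi^j\eta^l$ with norm $\sum\|B_{jl}\|r^{j+l}$. Write $\mathcal B=\mathcal B_0\oplus\mathcal B_1$, where $\mathcal B_0$ is defined by the conditions
\begin{equation}\label{eq:resonant}
 [R,B_{jl}]=(j-l)B_{jl},
\end{equation}
and $\mathcal B_1$ is formed from the other eigenspaces of $\ad R$. The operator $\delta-\ad A_0$ has an inverse on $\mathcal B_1$. This inverse and the two projections are bounded independently of $r$. The norm of $a$ is small if $r$ is small and $(u,s)$ is near $(o,s^0)$. The contraction principle then solves
\[
 (\delta-\ad A_0)G_1+B_0=a+aG_1-G_1B_0,\qquad G_1\in\mathcal B_1,\quad B_0\in\mathcal B_0,
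\]
with $G_1,B_0$ small and holomorphic in $(u,s)$. For $G:=1+G_1$ and $B:=A_0+B_0\in\mathcal B_0$, this equation reads $\delta G=AG-GB$. In particular $\tr B=-\delta\log\det G$. The left side involves only powers of $\xi\eta$ and the right side involves none, so $\tr B=0$.

By \eqref{eq:resonant}, on the annulus $\xi\eta=\tau$ the system has the fundamental solution
\begin{equation}\label{eq:solution}
 Y=G\,\xi^R\,\xi^N,\qquad N:=\sum_{j,l}B_{jl}\,\tau^l-R .
\end{equation}
Only finitely many values of $j-l$ occur, so $N$ is holomorphic in $(u,s)$. It is traceless and commutes with $e^{2\pi iR}$. At $(o,s^0)$ it is nilpotent: it equals $A_0$ if $R=0$, and otherwise it lies in a root space of $R$.

\medskip
\noindent\textbf{Step 3: Transport across the nodes.}
The monodromy around the annulus is conjugate to $e^{2\pi iR}e^{2\pi iN}$. When $s=s(u)$, it is conjugate to an isometry of $\HH$. By Schwarz--Pick, its translation length is at most the hyperbolic length $2\pi^2/\log(r^2/|\tau|)$ of the core of the annulus. Letting $(u,s(u))$ tend to $(o,s^0)$, we see that $R$ has real eigenvalues. The same bound then shows that the eigenvalues $\pm\nu$ of $N(u,s(u))$ satisfy $|\im\nu|\le C/\bigl|\log|\tau|\bigr|$. Since $\arg\tau$ is bounded on a sector, there is a constant $C'$ such that
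\begin{equation}\label{eq:phase}
 |\im(\nu\log\tau)|\le C'
\end{equation}
at all points $(u,s(u))$ near $(o,s^0)$.

Condition \eqref{eq:phase} defines a definable set of pairs $(u,s)$. On this set $\tau^R$ and
\[
 \tau^N=\cosh(\nu\log\tau)+\frac{\sinh(\nu\log\tau)}{\nu}\,N
\]
are definable, because the complex exponential is definable on horizontal strips. By \eqref{eq:solution}, so is the transport from $\xi=r/2$ to $\eta=r/2$. The group $\pi_1(X_u\setminus D)$ is generated by loops composed of such crossings and of deformations of fixed paths in the smooth part of $X_o\setminus D$. Transport along the latter is holomorphic near $(o,s^0)$.

By Step~1, the limit points $s^0$ form a compact set. Hence, over a small sector, the graph of $s(u)$ lies in a definable set $\mathcal D$ on which the monodromy of $S(u,s)$ is represented by a definable map to the space of representations.

\medskip
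\noindent\textbf{Step 4: The graph of $s(u)$.}
Let $\mathcal D'\subset\mathcal D$ be defined by three conditions: at each $x_i$ the exponents differ by two; the projective monodromy around each $x_i$ is trivial; and the global monodromy is conjugate into $\PSL_2(\R)$. This set is definable. Its points are projective structures with simple branch points at the $x_i$. Suitably normalized, their developing maps vary continuously, including at the $x_i$, as one sees from the Frobenius series.

The graph of $s(u)$ is connected and closed in $\mathcal D'$. It is also open. Indeed, near one of its points the invariant circle of the monodromy varies continuously, since it passes through the fixed points of hyperbolic elements. After a conjugation close to the identity, the monodromy is real and the developing map still sends a compact fundamental domain into $\HH$. The structure is therefore hyperbolic, and it lies on the graph by uniqueness of the metric.

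The graph is thus a connected component of $\mathcal D'$, so it is definable. Finally, two of our holonomies which are conjugate in $\PSL_2(\C)$ are conjugate in $\PSL_2(\R)$, since they have the same nonzero Euler number.
\end{proof}

Let $Z\subset M$ be a saturated $C^1$ submanifold of real dimension $2b+m$, not necessarily closed. In a chart given by Lemma~\ref{lem:local}(ii), it is a product $P\times Y$, where $Y\subset\mathfrak X$ is a $C^1$ submanifold of dimension $m$.

\begin{proposition}[Liouville property]\label{prop:liouville}
Suppose that $Z$ is definable and $m\ge1$. Then for every $y\in Y$ and every basis $c_1,\dots,c_m$ of $T_yY$, the function $\|\lambda_{c_1}\wedge\dots\wedge\lambda_{c_m}\|$ is constant on $P\times\{y\}$.
\end{proposition}

\begin{proof}
Fix a complete K\"ahler form $\omega_M$ on $M$ of Poincar\'e type along the boundary \cite[\S3]{Zucker}. In each chart, choose a Riemannian metric on $\mathfrak X$, and let $f(z,y)$ be the function in the statement for an orthonormal basis of $T_yY$. The measure
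\[
 d\mathfrak m:=f(z,y)\;\omega_M^b|_{P\times\{y\}}\;d\mathrm{vol}_Y(y)
\]
is independent of these choices, so it is defined on all of $Z$. The same is true of the leafwise one-form $\beta:=d\log f$ on the set $\{f>0\}$.

\medskip
\noindent\textbf{Step 1: The mass of $\mathfrak m$ is finite.}
On a sector write $u_j=\exp(-r_j+i\vartheta_j)$ and $t_j=r_j^{-1/2}$ for $j\le k$. The definable coordinates $(t_j,\vartheta_j)_{j\le k}$, $(u_j)_{j>k}$ identify the sector with a bounded set. Let $g_0$ be the Euclidean metric in these coordinates.

By Masur's estimate \cite{Masur}, the Weil--Petersson metric is comparable to the sum of a smooth metric and the terms $|dq|^2/(|q|^2\bigl|\log|q|\bigr|^3)$, where $q$ runs over the plumbing parameters. Each $q$ pulls back to a unit times a monomial in $u_1,\dots,u_k$. Therefore
\[
 \pi^*g_{\mathrm{WP}}\le C\Bigl(\sum_{j\le k}\frac{dr_j^2+d\vartheta_j^2}{r_j^3}+\sum_{j>k}|du_j|^2\Bigr)\le C'g_0 .
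\]
Moreover, $\omega_M$ is comparable to the product Poincar\'e form. The latter has bounded coefficients in our coordinates, since $r_j^{-2}dr_j=-2t_j\,dt_j$. Hence on each leaf $\omega_M^b$ is bounded by a multiple of the $g_0$-volume form.

Evaluate $d\mathfrak m$ on a $g_0$-orthonormal basis of $TZ$ whose first $2b$ vectors are tangent to the leaf. These two bounds and \eqref{eq:WP} show that $\mathfrak m$ is bounded by a multiple of the $g_0$-volume of $Z$. That volume is finite because $Z$ is definable. As finitely many sectors cover $M$, we get $\mathfrak m(Z)<\infty$.

\medskip
\noindent\textbf{Step 2: Integration by parts.}
All derivatives below are taken along the leaves. Put $f_\varepsilon=(f^2+\varepsilon)^{1/2}$. The leaves are K\"ahler, so Lemma~\ref{lem:curvature} gives $\Delta f_\varepsilon\ge|df_\varepsilon|^2/f_\varepsilon$. If $\chi\ge0$ is smooth with compact support in the chart, then on each plaque
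\[
 \int\chi\,\frac{|df_\varepsilon|^2}{f_\varepsilon}\,\omega_M^b\le-\int\langle d\chi,df_\varepsilon\rangle\,\omega_M^b .
\]
On the support of $\chi$, the forms $df_\varepsilon$ are bounded uniformly in $\varepsilon$ and $y$, since $|df_\varepsilon|\le\|\nabla\sigma\|$ for the section $\sigma$ of Lemma~\ref{lem:curvature}. The relevant part of $Y$ has finite volume, again by definability. We may thus integrate over $Y$ and let $\varepsilon\to0$, using Fatou's lemma on the left and dominated convergence on the right:
\begin{equation}\label{eq:parts}
 \int_Z\chi\,|\beta|^2\,d\mathfrak m\le-\int_Z\langle d\chi,\beta\rangle\,d\mathfrak m<\infty .
\end{equation}
By a partition of unity, \eqref{eq:parts} holds for every smooth $\chi\ge0$ with compact support in $M$. Replacing $\chi$ by $\chi^2$ and applying Cauchy--Schwarz, we obtain
\[
 \int_Z\chi^2|\beta|^2\,d\mathfrak m\le4\,\mathfrak m(Z)\sup|d\chi|^2 .
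\]
Since $\omega_M$ is complete, we can let $\chi$ tend to $1$ with $\sup|d\chi|\to0$. Hence $\beta=0$ almost everywhere on $\{f>0\}$. The leafwise differential of $f^2$ is continuous on $P\times Y$ and vanishes where $f=0$. So it vanishes everywhere.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main-proof}

Let $T\subset\Mg[3]$ be the Zariski closure of the image of $U$. Since $U$ is a connected complex manifold, $T$ is irreducible, and every nonempty open subset of $U$ has Zariski dense image in $T$. The set $p(U)$ is Zariski dense in $\Mg$ exactly when $T=\Mg[3]$. Choose a plaque $P$ which maps isomorphically onto an open subset of $U$, and let $\cL\subset M$ be the leaf containing it.

\begin{lemma}\label{lem:closed}
If $\dim T\le b$, then $p(U)$ is a closed algebraic subvariety of dimension $b$. This is the case when $\Gamma$ is discrete.
\end{lemma}

\begin{proof}
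Let $\widetilde T$ be the inverse image of $T$ under the covering $\Tg\to\Mg[3]$. If $\dim T\le b$, then $U$ is an irreducible component of $\widetilde T$ by Lemma~\ref{lem:local}(i). The normalization of $\widetilde T$ is a covering space of the connected normalization of $T$. Hence $U$ maps onto $T$, and $p(U)$ is the image of $T$ under a finite morphism.

Suppose that $\Gamma$ is discrete. As in \cite[\S4.2]{HuZuo}, each curve in $U$ covers the compact curve $\Gamma\backslash\HH$, with degree $2\pi e/\operatorname{area}(\Gamma\backslash\HH)$. The cover is branched only over the orbifold points and at most $b$ other points. Such covers form finitely many algebraic families of dimension at most $b$, so $\dim T\le b$.
\end{proof}

\subsection{A component which is not Zariski dense is algebraic}

\begin{proposition}\label{prop:algebraic}
If $\Gamma$ is not discrete and $T\ne\Mg[3]$, then $\cL$ is a closed algebraic subvariety of $M$. In particular $\dim T\le b$.
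\end{proposition}

\begin{proof}
\textbf{Step 1: A definable family of leaves.}
Let $Z_0\subset M$ be the union of the leaves that $\pi$ maps into $T$. By the identity theorem, a point belongs to $Z_0$ if and only if all nearby points with the same holonomy lie in $\pi^{-1}(T)$. Hence $\cL\subset Z_0$, and $Z_0$ is definable by Proposition~\ref{prop:definable}.

Define $Z_{j+1}\subset Z_j$ inductively as the set of points at which $Z_j$ is not a $C^1$ submanifold of dimension $\dim Z_j$. Each $Z_j$ is definable. It is also saturated, because the preceding set is a product with the plaque in each chart. The dimensions decrease strictly, so $\cL$ lies in one of the saturated definable $C^1$ submanifolds
\[
 Z:=Z_j\setminus Z_{j+1}.
\]
Near $P$ write $Z=P\times Y$, and put $m:=\dim Y$ and $W:=T_{[\rho]}Y\otimes\C\subset H$.

\medskip
\noindent\textbf{Step 2: The transverse dimension is zero.}
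Shrink $P$ so that $\pi(P)$ lies in the smooth locus of $T$. For $z\in P$, choose a nonzero holomorphic quadratic differential $Q$ conormal to $T$ at $\pi(z)$. It is conormal to $U$, so $Q\in E_z$ by Lemma~\ref{lem:hodge}(iii). It also annihilates $d\pi(T_zZ)$, so $Q\in W^\perp$ by the same lemma. Thus $W^\perp\cap E_z\neq0$ for all $z\in P$.

By Lemma~\ref{lem:transverse}, the map $c\mapsto\lambda_c$ is injective on $W$ for general $z$. Suppose that $m\ge1$, and let $c_1,\dots,c_m$ be a basis of $T_{[\rho]}Y$. Then $\|\lambda_{c_1}\wedge\dots\wedge\lambda_{c_m}\|$ is not identically zero on $P$, and it is constant by Proposition~\ref{prop:liouville}. Lemma~\ref{lem:curvature} now shows that $\Gamma$ is discrete, a contradiction. Hence $m=0$.

\medskip
\noindent\textbf{Step 3: Algebraicity.}
Since $m=0$, the leaves in $Z$ are its connected components, and so $\cL$ is definable. It therefore has finite volume in every relatively compact chart, and meets such a chart in finitely many plaques. Thus $\cL$ is a closed complex submanifold of $M$. By the theorem of Peterzil--Starchenko \cite{PS}, a definable closed analytic subset of a complex algebraic variety is algebraic. Finally, $\pi(\cL)$ is Zariski dense in $T$, so $\dim T\le b$.
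\end{proof}

Lemma~\ref{lem:closed} and Proposition~\ref{prop:algebraic} prove the first assertion of Theorem~\ref{thm:main}. Since $b<3g-3$, they also give (i)$\Leftrightarrow$(ii) and (iii)$\Rightarrow$(ii) for every $b\ge1$.

\subsection{From algebraicity to discreteness}
For representations lifting to $\SL_2(\R)$, the implication (ii)$\Rightarrow$(iii) is due to Hu and Zuo. We give a variant of their argument which covers all the cases in Theorem~\ref{thm:main}. It rests on the following result of Corlette--Simpson \cite{CS}, as extended by Loray--Pereira--Touzet \cite[Corollary~B]{LPT}.

\begin{theorem}\label{thm:CS}
Let $V$ be a smooth connected quasi-projective variety, and let $\varrho$ be the projectivization of a Zariski dense representation $\pi_1(V)\to\SL_2(\C)$. Then one of the following holds.
\begin{enumerate}
\item $\varrho$ factors through an algebraic map from $V$ to an orbicurve.
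\item $\varrho$ is pulled back from a tautological representation on a polydisk Shimura modular stack. In particular, the numbers $\tr^2\varrho(\gamma)$ are integers of a number field. Moreover, for each $\sigma\in\operatorname{Aut}(\C)$, either $\varrho^\sigma$ is unitary, or it is conjugate to a representation in $\PSL_2(\R)$ admitting an equivariant holomorphic map $\widetilde V\to\HH$.
\end{enumerate}
\end{theorem}

Suppose that $p(U)$ is algebraic and that $\Gamma$ is not discrete. By Proposition~\ref{prop:algebraic}, $\cL$ is a smooth quasi-projective variety. Let $\cC\to\cL$ be the universal curve. The maps $F$ over overlapping plaques differ by elements of $\PSL_2(\R)$, which are locally constant because $\Gamma$ has trivial centralizer. They therefore continue to a holomorphic map $F:\widetilde\cC\to\HH$, equivariant for a representation
\[
 \varrho:\pi_1(\cC)\longrightarrow\PSL_2(\R)
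\]
extending $\rho$. By Selberg's lemma, $\varrho$ lifts to $\SL_2(\R)$ on a finite \'etale Galois cover $V\to\cC$. We apply Theorem~\ref{thm:CS} to $V$.

\medskip
\noindent\textbf{Step 1: The orbicurve case.}
On each component of a general fiber of the map to the orbicurve, $F$ is single-valued. It is constant there, since bounded holomorphic functions on a quasi-projective variety are constant. So there is a nonconstant rational function $f$ on $V$ with $df\wedge dF=0$. Its conjugates over $\C(\cC)$ have the same property. Replacing $f$ by a nonconstant symmetric function of them, we may assume that $f\in\C(\cC)$.

Then $Q:=(df/dF)^2\,dF^2$ is nonzero and satisfies $\partial_1Q=0$. This contradicts Proposition~\ref{prop:criterion}.

\medskip
\noindent\textbf{Step 2: The Shimura case.}
Every element of $\pi_1(\cC)$ has a power in $\pi_1(V)$, so all the $\tr^2\rho(\gamma)$ are algebraic integers. This proves the last assertion of Theorem~\ref{thm:main}. Assume now that $b\ge2$.

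Let $\sigma\in\operatorname{Aut}(\C)$ be such that $\varrho^\sigma|_{\pi_1(V)}$ is not unitary, and let $F^\sigma:\widetilde\cC\to\HH$ be the map provided by Theorem~\ref{thm:CS}. It is nonconstant on the fibers, as $\rho^\sigma$ is Zariski dense. For $\gamma\in\pi_1(\cC)$, the element $\varrho^\sigma(\gamma)$ normalizes $\varrho^\sigma(\pi_1(V))$, so it preserves the real circle. Applying \eqref{eq:unique} on the fibers of $V\to\cL$ gives $\varrho^\sigma(\gamma)^{-1}\circ F^\sigma\circ\gamma=F^\sigma$. Thus $F^\sigma$ is equivariant for the whole group $\pi_1(\cC)$, and it defines a line bundle $\cN_\sigma$ of negative degree on each fiber $X$ of $\cC$.

By \eqref{eq:vector-field}, $\partial_iF^\sigma$ restricts to a holomorphic section of $\cN_\sigma(x_i)$ on $X$. If this section is nonzero, then $\cN_\sigma\simeq\mathcal O_X(-x_i)$. This cannot hold for both $i=1$ and $i=2$. Hence $\partial_iF^\sigma=0$ identically over $P$ for some $i$. Then
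\[
 Q:=\{F^\sigma,F\}\,dF^2
\]
is a meromorphic family of quadratic differentials with $\partial_iQ=0$. Proposition~\ref{prop:criterion} forces $Q=0$. So $F^\sigma$ is a M\"obius function of $F$, and $\rho^\sigma$ is conjugate to $\rho$.

Let $\gamma$ range over the finite-index subgroup of $\pi_1(\Sigma_g)$ which maps into $\pi_1(V)$. We have shown that every conjugate of the algebraic integer $\tr^2\rho(\gamma)$ either equals $\tr^2\rho(\gamma)$ or lies in $[0,4]$. These integers belong to a fixed number field, so they form a discrete subset of $\R$. But every finite-index subgroup of $\Gamma$ is dense in $\PSL_2(\R)$. This contradiction proves (ii)$\Rightarrow$(iii), and with it Theorem~\ref{thm:main}.\qed

\section{Zariski dense rational examples}\label{sec:examples}

\begin{proof}[Proof of Proposition~\ref{prop:example}]
We iterate the construction of \cite[\S\S5.1--5.2]{HuZuo}. Since $g-b/2\ge2$, there is a cocompact torsion-free Fuchsian group $\Gamma_0\subset\SL_2(\Q)$ of genus $g-b/2$ \cite{Takeuchi}. Let $A\in\SL_2(\Q)$ be a rotation of trace $6/5$. It has infinite order, because its trace is not an algebraic integer.

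Choose $b/2$ small disks in $\HH$ such that they and their images under $A$ embed disjointly in $\Gamma_0\backslash\HH$. In each disk, cut a short geodesic slit and glue it crosswise to its translate by $A$. Each such operation adds two simple branch points and one handle, whose generators have holonomy $A$ and the identity. The result is a branched hyperbolic surface of genus $g$ with $b$ branch points. Its holonomy lifts to $\SL_2(\Q)$ with image $\langle\Gamma_0,A\rangle$, which is not discrete. Theorem~\ref{thm:main} gives (i).

By (i), each of the countably many proper subvarieties of $\Mg$ defined over $\overline\Q$ pulls back to a proper analytic subset of $U$. A point outside their union has field of moduli of transcendence degree $3g-3$. This proves (ii).
\end{proof}

\end{document}
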